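\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Spin response of a strongly-interacting Fermi gas from diffusion in a trap \\ in the attractive and quasi-repulsive regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin diffusion in a trap has been used to measure the spin susceptibility of the unitary Fermi gas. The data exceed the equilibrium calculations and have been ascribed to a quasi-repulsive state. Here, we determine what this measurement returns for a gas in local equilibrium, at any coupling, at any temperature in the normal phase, and on either branch. The measured quantity is unchanged when the true susceptibility is multiplied by a constant. It overestimates the susceptibility of an attractive gas, and at low temperature it reverses the sign of the interaction shift. An exact inversion formula is obtained, which turns the data into a decreasing sequence of upper bounds. The reported data then point to an attractive gas whose susceptibility lies below that of the ideal gas.
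\end{abstract}

\maketitle

Ultra-cold Fermi gases give access to the response of strongly correlated matter over a wide range of temperature and coupling. The spin susceptibility $\chi_s$ plays a special role, because singlet pairing suppresses it while repulsion enhances it. It has thus been used to decide whether pairs form above the critical temperature $T_c$, and also on which branch of a Fano-Feshbach resonance a gas resides.

Sommer \emph{et al.} \cite{Sommer} extracted $\chi_s$ at unitarity for $0.2\lesssim T/T_F\lesssim 10$ from the slow remixing of two spin clouds. Their values stay close to the ideal-gas curve. Palestini, Pieri, and Strinati \cite{PPS} found that a t-matrix theory of the attractive gas reproduces the measured compressibility, but gives a much smaller $\chi_s$. Following Ref.~\cite{Taylor}, they attributed the spin data to a \emph{quasi-repulsive} gas, whose susceptibility they extrapolated to unitarity from $(k_Fa_F)^{-1}\approx2$. Here $k_F$ is the Fermi wave vector and $a_F$ the scattering length.

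Later calculations have confirmed the low equilibrium value, which is about $0.4$ times the Pauli susceptibility for $T/T_F\approx0.2$--$0.3$ \cite{EH} (see also the Monte Carlo studies \cite{Jensen,Rammelmueller}). The relaxation rate in the trap has been explained in the classical regime \cite{BP}. It has been argued that the data are compatible with the lower branch \cite{Heiselberg}, and the protocol has been questioned on the basis of a pseudo-gap model \cite{Wulin}. Closest to the present work is a remark by Enss and Haussmann \cite{EH}. They noted that the measurement combines a local gradient with a trap-averaged displacement, and should thus depart from the homogeneous value at low temperature. To our knowledge, this departure has been neither calculated nor inverted.

Here, we do both. We assume local equilibrium and the local-density approximation, but use no diagrammatic approximation and no extrapolation. The result applies to both branches. It shows that the comparison on which the quasi-repulsive interpretation rests involves two different quantities.

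We set $\hbar=k_B=1$, let $n$ be the density per spin component, and define
\begin{equation}
\chi_s=\frac{\partial(n_\uparrow-n_\downarrow)}{\partial(\mu_\uparrow-\mu_\downarrow)},\quad
\chi_n=\frac{\partial n}{\partial\mu},\quad R=\frac{\chi_s}{\chi_n}.
\end{equation}
For an ideal gas with the same $n$ and $T$, both responses equal $\chi^{(0)}$. The quantity reported in Ref.~\cite{Sommer} is
\begin{equation}
\chi_M=\frac{g}{m\omega_z^2\,d},
\label{def}
\end{equation}
where $g$ is the axial gradient of $n_\uparrow-n_\downarrow$ at the trap center, $d$ the distance between the two centers of mass, $m$ the atomic mass, and $\omega_z$ the axial trap frequency. For a cloud with central chemical potential $\mu$, we obtain (all derivations are given in the Supplemental material)
\begin{equation}
\chi_M(\mu)=\mathcal S\,\frac{\chi_s(\mu)}{\langle R\rangle_\mu},
\label{main}
\end{equation}
where the average runs over the local value $V$ of the trapping potential:
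\begin{equation}
\langle F\rangle_\mu=\frac{\int_0^\infty\! dV\,V^{3/2}\chi_n(\mu-V)F(\mu-V)}{\int_0^\infty\! dV\,V^{3/2}\chi_n(\mu-V)}.
\label{average}
\end{equation}

The shape factor $\mathcal S$ compares the central gradient of $\mu_\uparrow-\mu_\downarrow$ with its average over the cloud, and equals one for a uniform gradient. For the slowest diffusion mode of an elongated cloud we prove that $\mathcal S\ge1$, provided the axial spin conductance decays no faster than the cloud itself [condition (\ref{hyp}) below]. The denominator $\langle R\rangle_\mu$ is the spin-dipole polarizability \cite{RS,TRO} in units of its ideal-gas value. Identifying $\chi_M$ with $\chi_s$ amounts to setting both factors to one.

A first consequence is that \emph{$\chi_M$ does not change if the function $\chi_s(\mu)$ is multiplied by a constant}. A single cloud thus probes how $\chi_s$ varies through the trap, and not its magnitude. In particular, if $R$ is uniform, the protocol returns $\mathcal S$ times the compressibility, whatever the spin susceptibility is.

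A second consequence concerns the attractive gas at equilibrium. It satisfies $R\le1$ at every temperature and coupling, by the positivity argument of Refs.~\cite{Lieb,KK,Cohen}. Hence $\langle R\rangle_\mu\le1$. For the trapped gas, this is a non-perturbative form of the suppression below the ideal gas found in Ref.~\cite{PPS}. For $\mathcal S\ge1$ it implies
\begin{equation}
\chi_M\ \ge\ \chi_s/\langle R\rangle_\mu\ \ge\ \chi_s .
\label{bias}
\end{equation}
The data are therefore \emph{expected} to exceed an exact equilibrium calculation.

\begin{table}[t]
\caption{True and measured susceptibility, to leading order in three limits and on either branch. Here $\zeta$ is the fugacity, $\Delta b_2$ the interaction part of the second virial coefficient, $\gamma=2k_Fa_F/\pi$, and $\xi=\mu/E_F$.}
\label{limits}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\chi_s/\chi^{(0)}$ & $\chi_M/(\mathcal S\chi^{(0)})$\\
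\hline
$\zeta\ll1$ & $1-2\Delta b_2\zeta$ & $1-1.293\,\Delta b_2\zeta$\\
$T\ll T_F$, $|\gamma|\ll1$ & $1+\gamma$ & $1-0.164\,\gamma$\\
$T\ll T_F$, unitary & arbitrary & $1/\xi$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{limits} evaluates Eq.~(\ref{main}) in three limits, the last two referring to a normal Fermi liquid. At high temperature, $35\%$ of the interaction shift is lost. In a degenerate gas at weak coupling, the shift is reduced sixfold and \emph{changes sign}. A reading close to the ideal-gas curve is thus natural for an interacting gas. In a degenerate scale-invariant liquid, $\chi_s$ drops out altogether. For $\mathcal S=1$, an attractive liquid ($\xi<1$) then reads above the ideal gas, and a quasi-repulsive one ($\xi>1$) reads below it.

The size of the effect at unitarity can be estimated under one further hypothesis, namely, that $\chi_s$ nowhere exceeds the susceptibility of an ideal gas with the same $\mu$ and $T$. This holds at small fugacity, but we have not proved it in general. It gives
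\begin{equation}
\frac{\chi_M}{\mathcal S\chi_s}\ \ge\ \frac{[E_F(\mu+Ts)]^{3/2}}{6T^3f_3(e^{\mu/T})},
\label{size}
\end{equation}
where $s$ is the entropy per particle at the center and $f_k(x)=-\mathrm{Li}_k(-x)$. With the values $T/T_F\approx0.17$, $\mu/E_F\approx0.42$, and $s\approx0.73$ measured near $T_c$ \cite{Ku}, the right-hand side is about $2.0$. This is comparable to the factor of about $2.5$ between the coldest data and the equilibrium calculation of Ref.~\cite{EH}.

We now invert Eq.~(\ref{main}), without assuming either branch. Let $q=\chi_M/\chi_n$, which is the ratio plotted in Fig.~4(b) of Ref.~\cite{Sommer}. At unitarity, the data at larger $T/T_F$ supply $q$ at all lower chemical potentials. Starting from $\mu_0=\mu$, construct a descending sequence $\mu_{j+1}=\mu_j-V$, where $V$ is drawn from the weight in Eq.~(\ref{average}) centered at $\mu_j$. This weight involves only the equation of state of the balanced gas. If $q\le\mathcal S$ for all chemical potentials up to $\mu$, then
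\begin{equation}
\frac{\chi_s(\mu)}{\chi_n(\mu)}=\mathsf E\prod_{j=0}^{\infty}\frac{q(\mu_j)}{\mathcal S(\mu_j)},
\label{inversion}
\end{equation}
where $\mathsf E$ is the average over sequences. The overall scale missing from Eq.~(\ref{main}) is supplied by the Curie law of the dilute gas. The usual reading of the data keeps only the first factor.

When $q\le1\le\mathcal S$, the value of $\mathcal S$ is not needed to obtain bounds:
\begin{equation}
\chi_s\le\dots\le\chi_M\big\langle q\,\langle q\rangle\big\rangle_\mu\le\chi_M\langle q\rangle_\mu\le\chi_M .
\label{bounds}
\end{equation}
This sequence converges to $\chi_s$ if $\mathcal S=1$.

Sommer \emph{et al.} report that $q$ approaches one above $T_F$ and is smaller at lower temperature, and that $\chi_M\approx\chi^{(0)}$. Taking these statements at face value, Eq.~(\ref{bounds}) gives
\begin{equation}
\chi_s<\chi^{(0)}<\chi_n
\end{equation}
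in the degenerate regime. This is the ordering of an attractive gas, and the opposite of that of a quasi-repulsive one.

The exclusion of the quasi-repulsive gas does not hinge on the precision of the high-temperature points. If $R$ grows with degeneracy, as it does for an effective repulsion, then $\langle R\rangle_\mu\le R(\mu)$ and Eq.~(\ref{main}) requires $q\ge\mathcal S$. The coldest data have instead $q\approx1/2$.

Equation~(\ref{main}) also bears on the pseudo-gap debate, where the absence of a downturn in $\chi_M$ was taken to indicate a Fermi liquid \cite{Sommer}. In the scaling regime $\chi_n\propto\mu^{1/2}$ with $\mathcal S=1$, a constant ratio $q=5\pi/32\approx0.49$ is produced by $R\propto(T/T_F)^{1/2}$. A flat reading is thus compatible with a susceptibility that decreases steadily on cooling.

Finally, both correction factors can be bypassed using the same images. In an elongated cloud, $\mu_\uparrow-\mu_\downarrow$ depends only on $z$. The local polarization $p=(n_\uparrow-n_\downarrow)/2n$ then gives
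\begin{equation}
\chi_s(\mathbf r)=\frac{n(\mathbf r)}{T}\,\frac{p(\mathbf r)}{p_w(z)},
\label{protocol}
\end{equation}
where $p_w(z)$ is the polarization at the same $z$ in a radial wing that is non-degenerate but still collisional. This realizes the local measurement considered in Ref.~\cite{THO}.

In conclusion, we have related the spin susceptibility measured through diffusion in a trap to that of the homogeneous gas, on both branches, and have inverted this relation. The excess of the data over equilibrium theory has the sign required for an attractive gas and, under a stated hypothesis, roughly the required size. It provides no evidence for a quasi-repulsive state. We have not inverted the individual data points, which requires the measured values and the fitting windows. Nor do our results concern the early bounces of the clouds \cite{Taylor}, which lie outside linear response.

\clearpage

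\begin{center}
{\bf Supplemental material}
\end{center}

\begin{center}
{\bf Linear response and the trap average}
\end{center}

\noindent
Consider a balanced gas at temperature $T$ in a harmonic potential $V(\mathbf r)$ of any anisotropy. Let $u=\mu_\uparrow-\mu_\downarrow$ be small and odd in $z$. By spin-exchange symmetry, the total density and the temperature are unchanged at first order. Local equilibrium on the given branch yields
\begin{equation}
n_\uparrow-n_\downarrow=\chi_s(\mu-V(\mathbf r))\,u(\mathbf r).
\label{local}
\end{equation}
Since $\partial_zn=-m\omega_z^2z\chi_n$, an integration by parts gives the number of atoms per component and their separation:
\begin{equation}
N=m\omega_z^2\!\int\! d\mathbf r\,z^2\chi_n,\qquad d=\frac1N\int\! d\mathbf r\,z\,\chi_s u .
\end{equation}
Inserting these into Eq.~(\ref{def}),
\begin{equation}
\chi_M=g\,\frac{\int\! d\mathbf r\,z^2\chi_n}{\int\! d\mathbf r\,z\chi_su}.
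\label{general}
\end{equation}
We define
\begin{equation}
\mathcal S=\frac{g}{\chi_s(\mu)}\,\frac{\int\! d\mathbf r\,z^2\chi_s}{\int\! d\mathbf r\,z\chi_su}.
\label{shape}
\end{equation}
For the central slope, $g=\chi_s(\mu)\,\partial_zu(0)$, so that $\mathcal S=1$ if $u\propto z$. Rescaling the coordinates to make the trap spherical gives
\begin{equation}
\int\! d\mathbf r\,z^2F(\mu-V)=C\int_0^\infty\! dV\,V^{3/2}F(\mu-V),
\end{equation}
with $C$ independent of $F$. Equation~(\ref{general}) then becomes Eq.~(\ref{main}).

The relaxation is governed by
\begin{equation}
\chi_s\,\partial_tu=\nabla\cdot(\sigma_s\nabla u),
\label{diffusion}
\end{equation}
where $\sigma_s$ is the spin conductivity. Replacing $\chi_s$ by $c\chi_s$ changes the decay rates but not the mode profiles. It multiplies $g$ and $d$ by the same factor, and leaves $\chi_M$ unchanged.

Equation~(\ref{protocol}) follows from Eq.~(\ref{local}) with $u=u(z)$, since $\chi_s=n/T$ in the wing.

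If $d$ is obtained from a Gaussian fit $G$ instead of the centroid, its linear response is proportional to $\int d\mathbf r\,zG\chi_su$, with the constant fixed by a rigid shift. All integrals in Eqs.~(\ref{general}) and (\ref{shape}) then acquire the positive weight $G$. The invariance and Eq.~(\ref{bias}) are unaffected. The numerical coefficients in the main text refer to the centroid.

\begin{center}
{\bf Shape of the slowest diffusion mode}
\end{center}

\noindent
In an elongated cloud, radial equilibration is fast and $u=u(z)$ \cite{BP}. Let $X(z)$ be the radial integral of $\chi_s$, and $\Sigma(z)>0$ the axial spin conductance. An odd mode with decay rate $\Gamma$ obeys
\begin{equation}
-(\Sigma u')'=\Gamma Xu
\end{equation}
for $z>0$, with $u(0)=0$ and no current at infinity. We take the slowest mode to be isolated, as for an exponential decay, and assume that
\begin{equation}
\frac{w(z)}{\Sigma(z)}\ \text{is non-increasing},\quad w(z)=\int_z^\infty\! dy\,yX(y).
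\label{hyp}
\end{equation}
This holds whenever $\Sigma$ is constant, as in the model by which Bruun and Pethick account for the measured rates \cite{BP}.

The mode equation reads $u=\Gamma\mathcal Gu$, where $\mathcal Gu(0)=0$ and
\begin{equation}
(\mathcal Gu)'(z)=\frac{w(z)}{\Sigma(z)}\left[\frac1{w(z)}\int_z^\infty\! dy\,yX(y)\,\frac{u(y)}{y}\right].
\end{equation}
Suppose that $u\ge0$ and $u/z$ is non-increasing. The bracket is an average of $u/y$ over $y>z$, and is therefore non-increasing in $z$. By Eq.~(\ref{hyp}), $\mathcal Gu$ is concave. Hence $\mathcal Gu/z$ is again non-negative and non-increasing.

The operator $\mathcal G$ is self-adjoint and positive in $L^2(X\,dz)$, and has a positive kernel. Its leading eigenfunction is thus positive, and the normalized iterates of $u=z$ converge to it. It follows that $u/z$ is non-increasing for the slowest mode. Then $u(z)\le u'(0)z$, and Eq.~(\ref{shape}) gives $\mathcal S\ge1$.

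In the experiment, $g$ comes from a linear fit to the polarization along the axis. For a fit over $|z|<z_f$,
\begin{equation}
g=n(0)\,\frac{3}{z_f^3}\int_0^{z_f}\! dz\,z^2\,\frac{\chi_s}{n}\,\frac uz .
\end{equation}
The bound $\mathcal S\ge1$ survives if $\chi_s/n$ is smallest at the center, $X(z)\le X(0)$, and
\begin{equation}
z_f^3\le\frac{3}{X(0)}\int_0^\infty\! dz\,z^2X(z).
\end{equation}
Under these conditions, the cumulative distribution of the weight $z^2X$ lies below $(z/z_f)^3$. The non-increasing function $u/z$ then has an average over the window at least as large as that over the cloud.

In the classical regime $X\propto e^{-z^2/l^2}$, and $-u''=\Lambda l^{-2}e^{-z^2/l^2}u$ with $\Lambda=2.684$ \cite{BP}. Using $\int_0^\infty dz\,z(-u'')=u(\infty)$, the central slope gives
\begin{equation}
\mathcal S=\frac{\sqrt\pi}{4}\,\Lambda\,\frac{l\,u'(0)}{u(\infty)}.
\end{equation}
This is about $1.5$ for the variational profile $\tanh(z/0.7842\,l)$ of Ref.~\cite{BP}, and a finite window lowers it. Readings above the ideal-gas curve at high temperature therefore require no repulsion. The observed approach of $q$ to one indicates that $\mathcal S$ is close to one there for the fit actually used.

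\begin{center}
{\bf Spin and density response of the attractive gas}
\end{center}

\noindent
We recall the argument for $R\le1$ \cite{Lieb,KK,Cohen}. Regularize the gas on a finite lattice, with real hopping and on-site attraction $U<0$. Expanding in $|U|$, the partition function is
\begin{equation}
Z(\mu_\uparrow,\mu_\downarrow)=\sum_k|U|^k\!\sum_{x_1\dots x_k}\int\! d^k\tau\,D(\mu_\uparrow)D(\mu_\downarrow),
\end{equation}
with ordered times $\tau_i$. Here $D(\mu)$ is the trace, for one ideal component, of the Gibbs operator with the densities $n_{x_i}(\tau_i)$ inserted. It is real, so the Cauchy--Schwarz inequality gives
\begin{equation}
Z(\mu_\uparrow,\mu_\downarrow)^2\le Z(\mu_\uparrow,\mu_\uparrow)\,Z(\mu_\downarrow,\mu_\downarrow).
\end{equation}
The resulting inequality for the pressure survives the thermodynamic and zero-range limits. With $\mu_{\uparrow,\downarrow}=\mu\pm h$, its terms of order $h^2$ read $\chi_sh^2\le\chi_nh^2$.

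\begin{center}
{\bf Inversion formula}
\end{center}

\noindent
Fix $T$ and $a_F$. We take $\chi_n$ and $\chi_s$ to be continuous and positive on $(-\infty,\mu]$. On either branch, both approach the Curie form $e^{\mu/T}/(T\lambda_T^3)$ as $\mu\to-\infty$, where $\lambda_T$ is the thermal wavelength. Hence $R$ is bounded and tends to one. In addition, $\chi_n(\mu')e^{-\mu'/T}$ lies between two positive constants $c_1\le c_2$ for $\mu'\le\mu$.

Equation~(\ref{main}) is equivalent to $R=(q/\mathcal S)\langle R\rangle$. Iterating it $k$ times,
\begin{equation}
R(\mu)=\mathsf E\Big[R(\mu_k)\prod_{j=0}^{k-1}\frac{q(\mu_j)}{\mathcal S(\mu_j)}\Big].
\label{iterate}
\end{equation}
Whatever the earlier steps were, a step exceeds $T$ with probability at least
\begin{equation}
\frac{c_1}{c_2\,\Gamma(5/2)}\int_1^\infty\! dt\,t^{3/2}e^{-t}>0 .
\end{equation}
Therefore $\mu_k\to-\infty$ and $R(\mu_k)\to1$ with probability one. For $q\le\mathcal S$, the product in Eq.~(\ref{iterate}) is bounded by one and decreases with $k$. Dominated convergence gives Eq.~(\ref{inversion}), which also proves that the data determine $R$ uniquely.

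For $q\le1\le\mathcal S$, replace $q/\mathcal S$ by $q$ in the first $k$ factors of Eq.~(\ref{inversion}), and by one in the rest. The cases $k=1,2,3,\dots$ give Eq.~(\ref{bounds}). The bound $\chi_M\langle q\rangle_\mu$ is strictly below $\chi_M$ as soon as $q<1$ on some interval below $\mu$.

\begin{center}
{\bf Limiting cases and estimate at unitarity}
\end{center}

\noindent
At small fugacity, the interaction adds $2\Delta b_2T\zeta_\uparrow\zeta_\downarrow/\lambda_T^3$ to the pressure, with $\Delta b_2=\pm1/\sqrt2$ on the lower and upper branch at unitarity \cite{HM}. Hence
\begin{equation}
\chi_s/\chi^{(0)}=1-2\Delta b_2\zeta,\qquad R=1-4\Delta b_2\zeta .
\end{equation}
Since $\langle\zeta\rangle_\mu=2^{-5/2}\zeta$,
\begin{equation}
\frac{\chi_M}{\mathcal S\chi^{(0)}}=1-(2-2^{-1/2})\,\Delta b_2\,\zeta .
\end{equation}

To first order in $g_0=4\pi a_F/m$, at any temperature in the normal phase, $\chi_{s,n}=\chi^{(0)}(1\pm g_0\chi^{(0)})$. Equation~(\ref{main}) then gives
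\begin{equation}
\frac{\chi_M}{\mathcal S\chi^{(0)}}=1+g_0\left[\chi^{(0)}-2\langle\chi^{(0)}\rangle_\mu\right].
\end{equation}
For $T\ll T_F$, one has $g_0\chi^{(0)}=\gamma$ and $\chi^{(0)}\propto(\mu-V)^{1/2}$. In terms of the Euler beta function $B$,
\begin{equation}
\frac{\langle\chi^{(0)}\rangle_\mu}{\chi^{(0)}}=\frac{B(5/2,2)}{B(5/2,3/2)}=\frac{64}{35\pi}.
\end{equation}
The coefficient of $\gamma$ is thus $1-128/(35\pi)\approx-0.164$.

In a scale-invariant normal liquid at $\mu/T\to\infty$, one has $\chi_n=\chi^{(0)}/\xi\propto\mu^{1/2}$, and $R$ tends to a positive constant. The non-degenerate edge has vanishing weight in Eq.~(\ref{average}). Hence $\langle R\rangle_\mu\to R$ and $\chi_M\to\mathcal S\chi_n$. If instead $R\propto\mu^{-\alpha}$ with $\alpha<3/2$, then
\begin{equation}
\frac q{\mathcal S}=\frac{B(5/2,3/2)}{B(5/2,3/2-\alpha)},
\end{equation}
which equals $5\pi/32$ for $\alpha=1/2$.

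To obtain Eq.~(\ref{size}), let $P$ be the pressure per component at unitarity. It is positive, convex, and homogeneous of degree $5/2$ in $(\mu,T)$. The function $P^{2/5}$ is then homogeneous of degree one with convex sublevel sets, and is therefore convex. Its tangent in $\mu$ gives, for $0<V<\epsilon$,
\begin{equation}
P(\mu-V)\ge P(\mu)\left(1-\frac V\epsilon\right)^{5/2},
\end{equation}
where $\epsilon=5P/(2n)=\mu+Ts$. Two integrations by parts then yield
\begin{eqnarray}
\int_0^\infty\! dV\,V^{3/2}\chi_n&=&\frac34\int_0^\infty\! dV\,V^{-1/2}P(\mu-V)\nonumber\\
&\ge&\frac{3\pi}{32}\,n\,\epsilon^{3/2}.
\end{eqnarray}

The hypothesis of the main text is $T\lambda_T^3\chi_s\le f_{1/2}(\zeta)$. It holds at small fugacity, because $T\lambda_T^3\chi_s=f_{1/2}(\zeta)+\Delta b_3\zeta^3+\dots$ with $\Delta b_3\approx-0.355$ \cite{LHD}. It implies
\begin{equation}
\int_0^\infty\! dV\,V^{3/2}\chi_s\le\frac{3\sqrt\pi}{4}\,\frac{T^{3/2}}{\lambda_T^3}\,f_3(\zeta).
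\end{equation}
Dividing the last two bounds and using $n\lambda_T^3=4(E_F/T)^{3/2}/(3\sqrt\pi)$ gives Eq.~(\ref{size}). Its denominator equals $\mu^3+\pi^2T^2\mu+6T^3f_3(e^{-\mu/T})$. With the quoted values, the ratio is $0.401/0.196\approx2.0$.

\end{document}
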